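\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsfonts,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\def\<{\langle}
\def\>{\rangle}
\def\d{{\rm d}}
\def\L{\mathcal{L}}
\def\G{\mathcal{G}}
\def\C{\mathcal{C}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\Z{\mathbb{Z}}
\def\eps{\varepsilon}

\begin{document}

\title{Stochastic mSQG equations with transport noise: a short proof of the scaling limit for white noise solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Luo and Zhu proved that white noise solutions of the modified Surface Quasi-Geostrophic (mSQG) equation with rescaled transport noise converge in law to the unique stationary solution of the dissipative mSQG equation driven by space-time white noise. We give a short proof for the whole range $\eps\in(0,1]$. Its main step is that polynomials form a core in $L^2$ for the limit generator, which follows from a commutator identity and the Cauchy--Schwarz inequality. Uniqueness then holds without assuming the It\^o trick, and the convergence holds for every sequence of white noise solutions.
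\end{abstract}

\section{Introduction}

Fix $\eps\in(0,1]$. On the torus $\T^2=\R^2/\Z^2$, the modified Surface Quasi-Geostrophic (mSQG) equation is
\begin{equation}\label{mSQG}
\partial_t\xi+u\cdot\nabla\xi=0,\qquad u=\nabla^\perp(-\Delta)^{-(1+\eps)/2}\xi=K_\eps\ast\xi .
\end{equation}
For $\eps=1$ this is the 2D Euler equation in vorticity form. All scalar fields below are real and have zero average. Smooth solutions conserve the $L^2$-norm, so the law $\mu$ of white noise, which is carried by $H^{-1-}=\cap_{s<-1}H^s(\T^2)$, is formally invariant. For such rough fields the term $-\<u\cdot\nabla\xi,\phi\>$ is interpreted as
\begin{equation}\label{H}
b_\phi(\xi)=\big\<\xi\otimes\xi,H^\phi_\eps\big\>,\qquad H^\phi_\eps(x,y)=\tfrac12K_\eps(x-y)\cdot(\nabla\phi(x)-\nabla\phi(y)),
\end{equation}
see Section \ref{sec-nonlinear}. Solutions of \eqref{mSQG} with marginal law $\mu$ were constructed by Albeverio and Cruzeiro \cite{AC} and Flandoli \cite{F} for $\eps=1$, and by Flandoli and Saal \cite{FS} for $\eps<1$.

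Following Flandoli and Luo \cite{FL}, who treated $\eps=1$, Luo and Zhu \cite{LZ} added a transport noise:
\begin{equation}\label{stoch}
\d\xi^N+u^N\cdot\nabla\xi^N\,\d t+\sum_{k\in\Z^2_0}v^N_k\cdot\nabla\xi^N\circ\d W^k_t=0,\qquad v^N_k=\frac{2\theta^N_k}{\|\theta^N\|_{\ell^2}}\,\sigma_k .
\end{equation}
Here $u^N=K_\eps\ast\xi^N$, $\Z^2_0=\Z^2\setminus\{0\}$, the $\sigma_k$ are the divergence free Fourier modes of Section \ref{sec-prelim}, and the $W^k$ are independent standard Brownian motions. The sequence $\theta^N\neq0$ is finitely supported, and $\theta^N_k$ depends only on $|k|$. Fix $T>0$. A \emph{white noise solution} of \eqref{stoch} is an adapted process with paths in $C([0,T],H^{-1-})$ such that $\xi^N_t$ has the law $\mu$ for every $t$ and, for all $\phi\in C^\infty(\T^2)$,
\begin{equation}\label{weak}
\d\<\xi^N_t,\phi\>=\big(b_\phi(\xi^N_t)+\<\xi^N_t,\Delta\phi\>\big)\,\d t+\sum_k\<\xi^N_t,v^N_k\cdot\nabla\phi\>\,\d W^k_t .
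\end{equation}
Such solutions were obtained in \cite{LZ} from point vortices. To be self-contained we reprove this in the appendix.

\begin{proposition}[Existence]\label{prop-existence}
For every $N$, equation \eqref{stoch} has a stationary white noise solution.
\end{proposition}

The limit equation is the dissipative mSQG equation
\begin{equation}\label{limit}
\d\xi+u\cdot\nabla\xi\,\d t=\Delta\xi\,\d t+\nabla^\perp\cdot\d\zeta_t,\qquad u=K_\eps\ast\xi,\qquad\zeta=\sqrt2\sum_k\sigma_kW^k,
\end{equation}
understood as in Definition \ref{def-solution}. Our purpose is to give a simpler proof of the main result of \cite{LZ}.

\begin{theorem}[Scaling limit]\label{thm-scaling}
Let $\eps\in(0,1]$ and assume that $\delta_N:=\|\theta^N\|_{\ell^\infty}/\|\theta^N\|_{\ell^2}\to0$. For each $N$, let $\xi^N$ be any white noise solution of \eqref{stoch}. Then $\xi^N$ converges in law in $C([0,T],H^{-1-})$ to the unique stationary solution of \eqref{limit}.
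\end{theorem}

The coefficients in \cite{LZ} are $\theta^N_k=|k|^{-\gamma}{\bf 1}_{\{|k|\leq N\}}$ with $\gamma\in(1/2,1]$, and they satisfy $\delta_N\to0$. This condition goes back to Galeati \cite{Gal}; for $\eps=1$ it was recently used with jump noise in \cite{LTT}. The difficult part of the theorem is the uniqueness, which we also prove in the generality of \cite{LZ}.

\begin{theorem}[Uniqueness]\label{thm-uniqueness}
Let $\eps\in(0,1]$ and let $\eta\in L^2(\mu)$ be a probability density. Equation \eqref{limit} has a solution with initial law $\eta\,\d\mu$, and this solution is unique in law. It is a homogeneous Markov process with invariant measure $\mu$, and it is also the unique solution of the cylinder martingale problem of \cite{LZ} with this initial law.
\end{theorem}

For $\eps=1$, pathwise uniqueness is known \cite{DPD,AF}. For general $\eps$, the proof in \cite{LZ} adapts the method of Gubinelli and Perkowski \cite{GP}, see also \cite{GT}. It constructs a domain of controlled functions and solves the Kolmogorov equation there by Galerkin approximation and Schauder estimates. The simplest existing approach that we know of is Gr\"afner's, presented in \cite{Per} and developed by Gr\"afner, Perkowski and Popat \cite{GPP}. It constructs the resolvent in weighted Sobolev spaces over $L^2(\mu)$, with the drift taking values in a space of negative order. Both approaches give uniqueness among processes satisfying an energy estimate, the It\^o trick of \cite{GJ}. This estimate must then be checked for the limit points of $\xi^N$, which is done in \cite{LZ} by reversing time in the vortex systems.

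The proof below stays in $L^2(\mu)$ and needs none of these steps. Write the generator of \eqref{limit} as $\L=-S+\G$, where $-S$ is the Ornstein--Uhlenbeck part and $\G$ is antisymmetric. Suppose that $U$ is orthogonal to the range of $\kappa-\L$, and test against $F=(\kappa+S)^{-1}U$. Formally,
$$\|U\|^2=(U,\G F)=(SF,\G F).$$
The right-hand side is a commutator, and for large $\kappa$ it is at most $\frac12\|U\|^2$. Hence $U=0$, and the Lumer--Phillips theorem applies. A truncation of $U$ makes this rigorous in a few lines.

The ingredients have precedents. Testing with a resolvent is the classical device behind the commutator and perturbation theorems of Faris and Lavine \cite{FaLa} and Okazawa \cite{Oka}. Our truncation error is handled as in Carleman's test for Jacobi matrices, which Horv\'ath, T\'oth and Vet\H{o} \cite{HTV} used for graded generators. Lemma \ref{lem-form} is a form of the decomposition of $\G$ in \cite{GP,GPP}. Closest to Lemma \ref{lem-estimates}(ii) are the commutator estimates of Stannat \cite{Sta} and Sauer \cite{Sau}, which give $L^1$-uniqueness for $\eps=1$ and large viscosity. What we add is that the commutator with $S$ itself closes without any smallness condition, and that this suffices for a core. We do use that the drift coefficients belong to $L^2(\mu)$, so the more singular equations covered by \cite{GP,GPP} are out of reach.

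Section 2 fixes the notation and the notion of solution. Section 3 deduces Theorem \ref{thm-scaling} from Theorem \ref{thm-uniqueness}, which is proved in Section 4. The appendix contains the proof of Proposition \ref{prop-existence} and shows that our solutions satisfy the It\^o trick; the latter serves only to match the definition in \cite{LZ}. No result of \cite{LZ} is used.

\section{White noise solutions and martingale problems}

\subsection{Preliminaries}\label{sec-prelim}

Split $\Z^2_0$ into two disjoint sets $\Z^2_+$ and $\Z^2_-=-\Z^2_+$. Put $e_k(x)=\sqrt2\cos(2\pi k\cdot x)$ for $k\in\Z^2_+$ and $e_k(x)=\sqrt2\sin(2\pi k\cdot x)$ for $k\in\Z^2_-$, and let
$$\lambda_k=4\pi^2|k|^2,\qquad\sigma_k=\frac{k^\perp}{|k|}\,e_k,\qquad X_k(\xi)=\<\xi,e_k\>.$$
The $\sigma_k$ are orthonormal, and under $\mu$ the $X_k$ are independent standard Gaussian variables. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(\mu)$. Grouping the indices $\pm k,\pm k^\perp$ gives
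\begin{equation}\label{isotropy}
\sum_kv^N_k(x)\otimes v^N_k(x)=2I_2 .
\end{equation}
Together with $\sigma_k\cdot\nabla\sigma_k=0$, this shows that \eqref{weak} is the It\^o form of \eqref{stoch}. In \cite{LZ} the noises are written with complex exponentials and complex Brownian motions of variance $2t$; real and imaginary parts give exactly \eqref{stoch} and \eqref{limit}.

\subsection{The nonlinear term}\label{sec-nonlinear}

The kernel $K_\eps$ is odd and obeys the classical bound $|K_\eps(z)|\leq C|z|^{\eps-2}$, so $H^\phi_\eps\in L^2(\T^2\times\T^2)$. Define
$$B^k_{pq}=\big\<H^{e_k}_\eps,e_p\otimes e_q\big\>,\qquad\beta_k^2=\sum_{p,q}\big(B^k_{pq}\big)^2 .$$
The next lemma is all that we need to know about the nonlinearity.

\begin{lemma}\label{lem-B}
\begin{itemize}
\item[\rm(i)] $B^k_{pq}=B^k_{qp}$ and $B^k_{pq}+B^p_{qk}+B^q_{kp}=0$.
\item[\rm(ii)] $B^k_{pq}=0$ unless $k,p,q$ are distinct and $k\in\{\pm p\pm q\}$.
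\item[\rm(iii)] $\beta_k/\lambda_k\to0$ as $|k|\to\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $m_p=\lambda_p^{-(1+\eps)/2}$, so that $K_\eps\ast e_p=m_p\nabla^\perp e_p$. The numbers $\tau_{pqk}=\int e_p\,\nabla^\perp e_q\cdot\nabla e_k\,\d x$ are totally antisymmetric by integration by parts, and they vanish unless $k\in\{\pm p\pm q\}$. Since $K_\eps$ is odd,
$$B^k_{pq}=\tfrac12\big(m_q\tau_{pqk}+m_p\tau_{qpk}\big)=\tfrac12(m_q-m_p)\,\tau_{pqk}.$$
This gives (i) and (ii). Next, $|\nabla e_k(x)-\nabla e_k(y)|\leq C\lambda_k\min(|x-y|,\lambda_k^{-1/2})$. By Bessel's inequality,
$$\frac{\beta_k^2}{\lambda_k^2}\leq C\int_{\T^2}|z|^{2\eps-4}\min\big(|z|^2,\lambda_k^{-1}\big)\,\d z ,$$
which tends to zero by dominated convergence because $\eps>0$.
\end{proof}

In \cite{F,FS,LZ}, $b_\phi$ is defined as the $L^2(\mu)$-limit of $\<\xi\otimes\xi,H_n\>$, where the $H_n$ are smooth and symmetric, $H_n\to H^\phi_\eps$ in $L^2$, and $\int H_n(x,x)\,\d x\to0$. In other words, $b_\phi$ is the double Wiener--It\^o integral of $H^\phi_\eps$. As $B^k_{pp}=0$,
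\begin{equation}\label{bk}
b_k:=b_{e_k}=\sum_{p,q}B^k_{pq}X_pX_q,\qquad\|b_k\|=\sqrt2\,\beta_k\leq C\lambda_k .
\end{equation}
We recall that all $L^r(\mu)$-norms, $2\leq r<\infty$, are equivalent on the sum of the Wiener chaoses of order at most two \cite[Chapter 5]{Jan}. In particular, $b_k$ has moments of all orders.

\subsection{Martingale problems}

Consider a process $(\xi_t)_{t\in[0,T]}$ of distributions whose Fourier coefficients are continuous in $t$. It is called \emph{incompressible} if the laws of $\xi_t$ have densities with respect to $\mu$ that are bounded in $L^2(\mu)$; equivalently, $\sup_t\E|F(\xi_t)|\leq C\|F\|$ for all $F$. Let functions $D_\phi,Q_\phi\in L^2(\mu)$ be given for every trigonometric polynomial $\phi$. We say that $\xi$ solves ${\rm MP}(D,Q)$ if it is incompressible and each
$$M^\phi_t=\<\xi_t,\phi\>-\<\xi_0,\phi\>-\int_0^tD_\phi(\xi_s)\,\d s$$
is a martingale, in the filtration $(\mathcal F_t)$ of $\xi$, with quadratic variation $\int_0^tQ_\phi(\xi_s)\,\d s$. From now on,
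$$D_\phi=b_\phi+\<\xi,\Delta\phi\>,\qquad Q^N_\phi=\sum_k\<\xi,v^N_k\cdot\nabla\phi\>^2,\qquad Q^\infty_\phi=2\|\nabla\phi\|_{L^2}^2 .$$
Every white noise solution of \eqref{stoch} solves ${\rm MP}(D,Q^N)$.

\begin{definition}\label{def-solution}
A solution of \eqref{limit} is a solution of ${\rm MP}(D,Q^\infty)$. A stationary solution is one with initial law $\mu$.
\end{definition}

By polarization and L\'evy's theorem, the martingale condition says that
$$\d X_k(\xi_t)=\big(b_k-\lambda_kX_k\big)(\xi_t)\,\d t+\sqrt{2\lambda_k}\,\d w^k_t$$
with independent Brownian motions $w^k$. This is \eqref{limit} in coordinates, since $\nabla^\perp\cdot\sigma_k=\pm\sqrt{\lambda_k}\,e_{-k}$. Write $\partial_k=\partial/\partial X_k$ and
$$\L=-S+\G,\qquad S=\sum_k\lambda_k\big(X_k\partial_k-\partial_k^2\big),\qquad\G=\sum_kb_k\partial_k .$$
Let $F$ be a smooth function of finitely many $X_k$ whose derivatives grow at most polynomially. By It\^o's formula and incompressibility,
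\begin{equation}\label{Ito}
M^F_t=F(\xi_t)-F(\xi_0)-\int_0^t\L F(\xi_s)\,\d s
\end{equation}
is a martingale with quadratic variation $2\sum_k\lambda_k\int_0^t(\partial_kF)^2(\xi_s)\,\d s$.

\begin{remark}\label{rem-cylinder}
\rm The cylinder martingale problem of \cite[Section 4.2]{LZ} has three conditions: incompressibility, the property \eqref{Ito} for bounded smooth cylinder functions, and the estimate \eqref{trick} in the appendix. Take $F=\chi(\<\xi,\phi\>)$, with $\chi$ equal to the identity on a large interval, and localize. This shows that the first two conditions together are equivalent to Definition \ref{def-solution}. We shall see that they imply the third.
\end{remark}

\section{The scaling limit}

We start with a standard compactness argument.

\begin{lemma}\label{lem-compact}
For $n\geq1$, let $\xi^n$ solve ${\rm MP}(\tilde D^n,\tilde Q^n)$, with paths in $C([0,T],H^{-1-})$ and all marginals equal to $\mu$. Assume that $\tilde D^n_\phi$ and $\tilde Q^n_\phi$ belong to the sum of the chaoses of order at most two, that they converge in $L^2(\mu)$ to $\tilde D_\phi$ and $\tilde Q_\phi$, and that
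$$\|\tilde D^n_{e_k}\|+\|\tilde Q^n_{e_k}\|\leq C\lambda_k\quad\mbox{for all }n,k.$$
Then the laws of $\xi^n$ are tight on $C([0,T],H^{-1-})$, and every limit point has marginals $\mu$ and solves ${\rm MP}(\tilde D,\tilde Q)$.
\end{lemma}

\begin{proof}
Let $r\geq2$ and $\delta\in(0,1)$. By the Burkholder--Davis--Gundy inequality and the equivalence of norms, the $L^r(\P)$-norm of $X_k(\xi^n_t)-X_k(\xi^n_s)$ is at most $C_r(a+a^{1/2})$, where $a=\lambda_k|t-s|$. It is also at most $C_r$, because the marginals are Gaussian. Hence it is at most $C_ra^{\delta/4}$, and Minkowski's inequality gives
$$\Big(\E\|\xi^n_t-\xi^n_s\|_{H^{-1-\delta}}^r\Big)^{2/r}\leq C_r|t-s|^{\delta/2}\sum_k\lambda_k^{-1-\delta/2}.$$
The series converges. Take $r>4/\delta$. Kolmogorov's criterion and the compact embedding $H^{-1-\delta}\subset H^{-1-2\delta}$ yield tightness on $C([0,T],H^{-1-2\delta})$ for every $\delta$, hence on $C([0,T],H^{-1-})$.

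By Skorohod's theorem we may assume that a subsequence converges almost surely to a process $\xi$, whose marginals are then $\mu$. If $f_n\to f$ in $L^2(\mu)$ and $g$ is bounded and continuous, then
$$\|f_n(\xi^n_s)-f(\xi_s)\|_{L^2(\P)}\leq\|f_n-g\|+\|g(\xi^n_s)-g(\xi_s)\|_{L^2(\P)}+\|g-f\| .$$
Such $g$ are dense in $L^2(\mu)$, so the left-hand side tends to zero, boundedly in $s$. Thus, at each time, the martingales of $\xi^n$ and their quadratic variations converge in $L^2(\P)$ to $M^\phi_t$ and $\int_0^t\tilde Q_\phi(\xi_s)\,\d s$, where $M^\phi$ is built from $\xi$ and $\tilde D$. Testing against bounded continuous functions of the past, we conclude that $M^\phi$ and $(M^\phi)^2-\int_0^\cdot\tilde Q_\phi(\xi_s)\,\d s$ are martingales.
\end{proof}

\begin{proposition}\label{prop-limit}
Under the assumptions of Theorem \ref{thm-scaling}, the laws of $\xi^N$ are tight on $C([0,T],H^{-1-})$, and every limit point is a solution of \eqref{limit} with marginals $\mu$.
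\end{proposition}

\begin{proof}
Put $g_k=v^N_k\cdot\nabla\phi$. By \eqref{isotropy}, $\sum_kg_k^2=2|\nabla\phi|^2$, so the mean of $Q^N_\phi=\sum_k\<\xi,g_k\>^2$ under $\mu$ is $Q^\infty_\phi$. Wick's formula and Bessel's inequality bound its variance:
$$\big\|Q^N_\phi-Q^\infty_\phi\big\|^2=2\sum_{k,l}\<g_k,g_l\>^2\leq8\delta_N^2\sum_{k,l}\<g_k\nabla\phi,\sigma_l\>^2\leq16\,\delta_N^2\int_{\T^2}|\nabla\phi|^4\,\d x .$$
Hence $Q^N_\phi\to Q^\infty_\phi$ and $\|Q^N_{e_k}\|\leq C\lambda_k$. The drift does not depend on $N$, and $\|D_{e_k}\|\leq C\lambda_k$ by \eqref{bk}. Lemma \ref{lem-compact} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-scaling}]
By Proposition \ref{prop-limit} the sequence is tight, and by Theorem \ref{thm-uniqueness} with $\eta=1$ all its limit points coincide.
\end{proof}

\section{Uniqueness of the martingale problem for \eqref{limit}}

\subsection{A priori estimates}

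Let $\C$ be the space of polynomials in finitely many $X_k$. The normalized Hermite polynomials $h_\alpha$, indexed by finitely supported multi-indices $\alpha=(\alpha_k)$, span $\C$ and form an orthonormal basis of $L^2(\mu)$. Those with $\sum_k\alpha_k=n$ generate the $n$-th chaos. We have $Sh_\alpha=\big(\sum_k\lambda_k\alpha_k\big)h_\alpha$ and $\partial_kS=(S+\lambda_k)\partial_k$. For $F=\sum_\alpha c_\alpha h_\alpha\in\C$,
$$\|\partial_kF\|^2=\sum_\alpha\alpha_kc_\alpha^2,\qquad\|\partial_p\partial_qF\|^2\leq\sum_\alpha\alpha_p\alpha_qc_\alpha^2 .$$
Since $\alpha_k\leq\alpha_k^2$, it follows that
\begin{equation}\label{gauss1}
\sum_k\lambda_k\|\partial_kF\|^2=(F,SF),\quad\sum_k\lambda_k^2\|\partial_kF\|^2\leq\|SF\|^2,\quad\sum_{p,q}\lambda_p\lambda_q\|\partial_p\partial_qF\|^2\leq\|SF\|^2 .
\end{equation}
If $F$ has degree at most $n$, we also get
\begin{equation}\label{gauss2}
\sum_k\|\partial_kF\|^2\leq n\|F\|^2,\quad\sum_{p,q}\|\partial_p\partial_qF\|^2\leq n^2\|F\|^2,\quad\sum_{p,q}\lambda_p^2\|\partial_p\partial_qF\|^2\leq n\|SF\|^2 .
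\end{equation}
For $F,F'\in\C$ define the finite sum
$$\Gamma(F,F')=\sum_{k,p,q}B^k_{pq}\,\big(\partial_kF,\partial_p\partial_qF'\big).$$

\begin{lemma}\label{lem-form}
For $F,F'\in\C$ we have $(\G F,F')=\Gamma(F,F')-\Gamma(F',F)$. In particular, $\G$ is antisymmetric, and it maps polynomials of the $n$-th chaos into the sum of the chaoses of orders $n-1$ and $n+1$.
\end{lemma}

\begin{proof}
Only terms with $p\neq q$ occur in \eqref{bk}, so two Gaussian integrations by parts give
$$(\G F,F')=\sum_{k,p,q}B^k_{pq}\int\partial_p\partial_q\big(F'\,\partial_kF\big)\,\d\mu .$$
Expand by the Leibniz rule and use Lemma \ref{lem-B}(i). The term with both derivatives on $F'$ is $\Gamma(F,F')$. The term containing $\partial_p\partial_q\partial_kF$ vanishes by the cyclic identity. After relabelling, the two mixed terms add up to
$$\sum_{k,p,q}\big(B^q_{kp}+B^p_{qk}\big)\big(\partial_kF',\partial_p\partial_qF\big)=-\Gamma(F',F).$$
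The last assertion holds because $\partial_k$ lowers the order of a chaos by one.
\end{proof}

\begin{lemma}\label{lem-estimates}
There are constants $C,\kappa>0$ such that, for all $F\in\C$,
\begin{itemize}
\item[\rm(i)] $\|\G F\|\leq C(n+1)\|SF\|$ if $F$ has degree at most $n$;
\item[\rm(ii)] $|(\G F,SF)|\leq\frac12\|(\kappa+S)F\|^2$.
\end{itemize}
\end{lemma}

\begin{proof}
If $B^k_{pq}\neq0$, then $k=\pm p\pm q$, and therefore
\begin{equation}\label{triangle}
|\lambda_p+\lambda_q-\lambda_k|=8\pi^2|p\cdot q|\leq2\sqrt{\lambda_p\lambda_q},\qquad\lambda_k\leq2(\lambda_p+\lambda_q).
\end{equation}
Each pair $(p,q)$ occurs with at most four values of $k$. So, for any positive weights $r_k$ and $s_{pq}$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{CS}
\sum_{k,p,q}r_ks_{pq}|B^k_{pq}|\,\|\partial_kF\|\,\|\partial_p\partial_qF'\|\leq2\Big(\sum_kr_k^2\beta_k^2\|\partial_kF\|^2\Big)^{\frac12}\Big(\sum_{p,q}s_{pq}^2\|\partial_p\partial_qF'\|^2\Big)^{\frac12}.
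\end{equation}

(i) By Lemma \ref{lem-form}, it is enough to test $\G F$ against $F'\in\C$ of degree at most $n+1$. We use \eqref{gauss1}, \eqref{gauss2} and $\beta_k\leq C\lambda_k$. The choice $r_k=s_{pq}=1$ gives $|\Gamma(F,F')|\leq C(n+1)\|SF\|\|F'\|$. Now exchange $F$ and $F'$ in \eqref{CS}, and take $r_k=1/\lambda_k$ and $s_{pq}=2(\lambda_p+\lambda_q)$. Then $r_ks_{pq}\geq1$ whenever $B^k_{pq}\neq0$, and we obtain the same bound for $|\Gamma(F',F)|$.

(ii) Lemma \ref{lem-form}, the relation $\partial_kS=(S+\lambda_k)\partial_k$ and the symmetry of $S$ give the commutator identity
$$(\G F,SF)=\Gamma(F,SF)-\Gamma(SF,F)=\sum_{k,p,q}(\lambda_p+\lambda_q-\lambda_k)\,B^k_{pq}\,\big(\partial_kF,\partial_p\partial_qF\big).$$
By \eqref{triangle}, \eqref{CS} with $r_k=1$ and $s_{pq}=2\sqrt{\lambda_p\lambda_q}$, and \eqref{gauss1},
$$|(\G F,SF)|\leq4\Big(\sum_k\beta_k^2\|\partial_kF\|^2\Big)^{\frac12}\|SF\| .$$
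Lemma \ref{lem-B}(iii) allows us to choose $\kappa>0$ with $64\beta_k^2\leq\lambda_k^2+2\kappa\lambda_k$ for all $k$. By \eqref{gauss1},
$$64\sum_k\beta_k^2\|\partial_kF\|^2\leq\|SF\|^2+2\kappa(F,SF)\leq\|(\kappa+S)F\|^2 .$$
Since also $\|SF\|\leq\|(\kappa+S)F\|$, this proves (ii).
\end{proof}

\subsection{The generator and its domain}

We use the Lumer--Phillips theorem \cite[Theorem II.3.15]{EN}: if $A$ is densely defined and dissipative, and $\kappa-A$ has dense range for some $\kappa>0$, then the closure of $A$ generates a strongly continuous contraction semigroup.

\begin{proposition}\label{prop-core}
The closure $\bar\L$ of $(\L,\C)$ in $L^2(\mu)$ generates a strongly continuous contraction semigroup $(P_t)_{t\geq0}$.
\end{proposition}

\begin{proof}
The operator is dissipative, as $(\L F,F)=-(SF,F)\leq0$. Take $\kappa$ from Lemma \ref{lem-estimates}, and let $U\in L^2(\mu)$ be orthogonal to $(\kappa-\L)\C$. We must show that $U=0$.

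Write $U=\sum_nU_n$ for the chaos expansion and $U_{\leq n}=U_0+\cdots+U_n$. Fix $n$. Let $V\in\C$ be the orthogonal projection of $U_{\leq n}$ onto the span of finitely many $h_\alpha$ of degree at most $n$. Put $F=(\kappa+S)^{-1}V\in\C$, and let $F_n$ be its component in the $n$-th chaos. Then $\|SF\|\leq\|U\|$ and $\|SF_n\|\leq\|U_n\|$. By the choice of $U$ and Lemma \ref{lem-form},
$$\|V\|^2=\big(U,(\kappa+S)F\big)=(U,\G F)=(V,\G F)+(U_{\leq n}-V,\G F)+(U_{n+1},\G F_n).$$
Antisymmetry gives $(V,\G F)=(SF,\G F)$. Hence, by Lemma \ref{lem-estimates},
$$\|V\|^2\leq\tfrac12\|V\|^2+C(n+1)\big(\|U_{\leq n}-V\|\,\|U\|+\|U_{n+1}\|\,\|U_n\|\big).$$
Letting $V\to U_{\leq n}$, we arrive at
$$\frac{\|U_{\leq n}\|^2}{n+1}\leq2C\,\|U_n\|\,\|U_{n+1}\|,\qquad n\geq0 .$$
The right-hand side is summable in $n$. The left-hand side is summable only if $U=0$.
\end{proof}

\begin{remark}
\rm The proof uses only Lemma \ref{lem-B}, which remains true when $B$ is multiplied by a constant. So Proposition \ref{prop-core} holds for $-\nu S+\G$ with any viscosity $\nu>0$; compare \cite{Sta,Sau}.
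\end{remark}

\subsection{Proof of Theorem \ref{thm-uniqueness}}

\emph{Uniqueness.} Let $\xi$ be a solution with initial law $\eta\,\d\mu$. Fix $s\leq t$ and a bounded $\mathcal F_s$-measurable variable $Z$. By incompressibility, the formula $(\rho_r,F)=\E[ZF(\xi_r)]$ defines a bounded family $(\rho_r)_{r\in[s,T]}$ in $L^2(\mu)$. By \eqref{Ito},
$$(\rho_r,F)=(\rho_s,F)+\int_s^r(\rho_{r'},\bar\L F)\,\d r'$$
for $F\in\C$, and hence for all $F$ in the domain of $\bar\L$. In particular, $\rho$ is weakly continuous. For $F$ in this domain, both partial derivatives of $\Phi(r,a)=(\rho_r,P_aF)$ equal the continuous function $(\rho_r,P_a\bar\L F)$. Thus $\Phi(t,0)=\Phi(s,t-s)$. By density,
$$\E[F(\xi_t)\,|\,\mathcal F_s]=(P_{t-s}F)(\xi_s),\qquad F\in L^2(\mu).$$
So $\xi$ is a homogeneous Markov process. For bounded Borel functions $f_i$, acting by multiplication, and times $t_1<\cdots<t_j$, induction gives
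\begin{equation}\label{fdd}
\E\big[f_1(\xi_{t_1})\cdots f_j(\xi_{t_j})\big]=\big(\eta,\,P_{t_1}f_1P_{t_2-t_1}f_2\cdots P_{t_j-t_{j-1}}f_j\big).
\end{equation}
This determines the law of $\xi$.

\emph{Existence.} Propositions \ref{prop-existence} and \ref{prop-limit} provide a solution with marginals $\mu$. Therefore $\mu$ is invariant, and by \eqref{fdd} this solution is a stationary process. Now weight its law by $\eta(\xi_0)$. The weight is $\mathcal F_0$-measurable, so the $w^k$ remain independent Brownian motions. The new process is incompressible because $\E[\eta(\xi_0)|F(\xi_t)|]\leq\|\eta\|\|F\|$. It is thus a solution with initial law $\eta\,\d\mu$. By uniqueness the laws for different $T$ are consistent, and they define a solution on $\R_+$.

The statement on the cylinder martingale problem follows from Remark \ref{rem-cylinder} and Proposition \ref{prop-trick} below. \qed

\section{Appendix: existence of white noise solutions and the It\^o trick}

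\begin{proof}[Proof of Proposition \ref{prop-existence}]
Fix $N$, and let $\Pi_m$ be the projection onto $E_m={\rm span}\{e_l:|l|\leq m\}$. Put $A^m_k=\Pi_m(v^N_k\cdot\nabla)\Pi_m$. Let $b^m_l=\sum_{|p|,|q|\leq m}B^l_{pq}X_pX_q$ for $|l|\leq m$, and $b^m_l=0$ otherwise. Take $\xi_0$ with law $\mu$, independent of the $W^k$, and solve in $E_m$
$$\d y_t=\sum_lb^m_l(y_t)\,e_l\,\d t-\sum_kA^m_ky_t\circ\d W^k_t,\qquad y_0=\Pi_m\xi_0 .$$
All the vector fields are divergence free and tangent to spheres, by Lemma \ref{lem-B}(i)--(ii) and the antisymmetry of $A^m_k$. The flow is therefore global and preserves both the norm and the Lebesgue measure, hence also the standard Gaussian measure. So $\xi^m_t=y_t+(1-\Pi_m)\xi_0$ is stationary with marginals $\mu$. It solves ${\rm MP}(\tilde D^m,\tilde Q^m)$, where $\tilde D^m_\phi$ is linear in $\phi$ and
$$\tilde D^m_{e_l}=b^m_l+\frac12\sum_k\big\<\xi,(A^m_k)^2e_l\big\>,\qquad\tilde Q^m_\phi=\sum_k\<\xi,A^m_k\phi\>^2 .$$

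The sums over $k$ are finite, and $A^m_k:H^{j+1}\to H^j$ is bounded uniformly in $m$ for $j=0,1$. This gives the bound required in Lemma \ref{lem-compact}. For a fixed trigonometric polynomial $\phi$ and large $m$, the projections in $A^m_k\phi$ and $(A^m_k)^2\phi$ have no effect. Since $\frac12\sum_k(v^N_k\cdot\nabla)^2=\Delta$ and $b^m_l\to b_l$, we get $\tilde D^m_\phi\to D_\phi$ and $\tilde Q^m_\phi\to Q^N_\phi$. Lemma \ref{lem-compact} now gives a stationary solution of ${\rm MP}(D,Q^N)$ with marginals $\mu$.

Finally, a continuous square integrable martingale in a Hilbert space with quadratic variation $\int_0^t\Sigma_s\Sigma_s^*\,\d s$ equals $\int_0^t\Sigma_s\,\d W_s$ on an enlarged probability space \cite[Theorem 8.2]{DPZ}. We apply this to the $H^{-3}$-valued martingale $\sum_lM^{e_l}e_l$, where $\Sigma_s$ has the columns $-v^N_k\cdot\nabla\xi_s$. This yields \eqref{weak} for trigonometric polynomials, and by density for all smooth $\phi$.
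\end{proof}

It remains to check the third condition in the cylinder martingale problem. Let $\mathcal N$ be the operator equal to $n$ on the $n$-th chaos, and let $c_r=\sqrt{r-1}$. Nelson's hypercontractive inequality states that $\|F\|_{L^r(\mu)}\leq\|c_r^{\mathcal N}F\|$ for $r\geq2$, see \cite[Chapter 5]{Jan}. The proof below is the forward--backward martingale argument of \cite{GJ}, applied after uniqueness is known.

\begin{proposition}\label{prop-trick}
The solution of \eqref{limit} with initial law $\eta\,\d\mu$ satisfies, for all $p\geq1$ and all $F\in L^2(\mu)$ with zero mean,
\begin{equation}\label{trick}
\E\sup_{t\leq T}\Big|\int_0^tF(\xi_s)\,\d s\Big|^p\leq C_p\|\eta\|\,T^{p/2}\big\|c_{2p}^{\mathcal N}S^{-1/2}F\big\|^p .
\end{equation}
\end{proposition}

\begin{proof}
First let $\eta=1$, and put $(RF)(\xi)=F(-\xi)$. On $\C$ we have $R\L R=-S-\G$, so $\bar\L^*$ extends $R\bar\L R$. Both operators are generators, hence they are equal and $P_t^*=RP_tR$. By \eqref{fdd}, the process $\hat\xi_t=-\xi_{T-t}$ has the same law as $\xi$.

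For $\Psi\in\C$, let $M$ be the martingale \eqref{Ito} of $\Psi$ along $\xi$, and $\hat M$ that of $R\Psi$ along $\hat\xi$. Then
$$2\int_0^tS\Psi(\xi_s)\,\d s=M_t+\hat M_T-\hat M_{T-t}.$$
Let $r=2p$. The Burkholder--Davis--Gundy, Minkowski and Nelson inequalities give
$$\Big(\E\sup_{t\leq T}\Big|\int_0^tS\Psi(\xi_s)\,\d s\Big|^r\Big)^{2/r}\leq C_rT\sum_k\lambda_k\big\|c_r^{\mathcal N}\partial_k\Psi\big\|^2\leq C_rT\big\|c_r^{\mathcal N}S^{1/2}\Psi\big\|^2 .$$
For $F\in\C$, take $\Psi=S^{-1}F$. The bound extends to general $F$ by truncating its Hermite expansion and using Fatou's lemma. For general $\eta$, the solution is the stationary one weighted by $\eta(\xi_0)$, and \eqref{trick} follows from the Cauchy--Schwarz inequality.
\end{proof}

\end{document}
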